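\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf A short proof of the local limit theorems for\\ critical branching L\'evy processes on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_t)_{t\ge0}$ be a critical branching L\'evy process on $\R$ with offspring law attracted to a stable law of index $\alpha\in(1,2]$. Hou, Ren and Song found the limit of its joint local and global Laplace functional, the asymptotics of $\P_{\sqrt t y}(Z_t(A)>0)$ for a bounded set $A$, and the associated conditional limit laws. We give a short proof of all three results from the Feynman--Kac formula and Stone's local limit theorem. It uses no compactness argument, no initial trace theory and no estimate of the maximal displacement. It also needs fewer moments of the motion. Finite variance suffices for the first result. For the other two it suffices to have, in addition, a moment of order greater than $(3-\alpha)/(\alpha-1)$, in place of $2\alpha/(\alpha-1)$.
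\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

In a branching L\'evy process on $\R$, particles move as independent copies of a L\'evy process $(\xi_t,\bP_x)$. Each particle dies at rate $\beta>0$ and is replaced, at the same place, by $j$ children with probability $p_j$. Let $Z_t$ be the counting measure of the positions at time $t$, and let $\P_x$ be the law of the process started from one particle at $x$. We take the process to be critical, so $\sum_j jp_j=1$ and $p_1<1$. The following hypotheses are in force throughout.
\begin{itemize}
\item[{\bf(H1)}] Either $n^\alpha\sum_{j\ge n}p_j\to\kappa\in(0,\infty)$ for some $\alpha\in(1,2)$, or $\sum_j j^2p_j<\infty$, in which case $\alpha:=2$.
\item[{\bf(H2)}] $\bE_0(\xi_1)=0$ and $\bE_0(\xi_1^2)=1$.
\item[{\bf(H3)}] $\xi_1$ is non-lattice: its law is not carried by a set of the form $a+b\mathbb Z$.
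\end{itemize}
Put
\[
\gamma:=\frac1{\alpha-1},\qquad \nu:=\gamma-\frac12=\frac{3-\alpha}{2(\alpha-1)}\ge\frac12 .
\]
The results on local survival need one more hypothesis.
\begin{itemize}
\item[{\bf(M)}] $\bE_0(|\xi_1|^q)<\infty$ for some $q\ge2$ with $q>2\nu$.
\end{itemize}

We are interested in the probability that a fixed bounded set is occupied at a large time, and in the law of the process on that event. Lee \cite{Lee} treated binary branching Brownian motion in every dimension by differential equations. For branching random walks, see Rapenne \cite{Rapenne} when $d\ge3$ and Bai, Chen and Lin \cite{BCL} when $d=2$. In dimension one, the limit of the rescaled probability is the very singular solution of the heat equation with absorption \cite{BPT,KP}. Cort\'azar, Quir\'os and Wolanski \cite{CQW} proved convergence to this solution, by compactness and uniqueness, for nonlocal equations with a smooth compactly supported jump kernel and pure power absorption.

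The present model was treated by Hou, Ren and Song \cite{HRS}. For the Laplace functional, they prove equicontinuity estimates in space and time, extract subsequential limits, and identify these through the initial trace theory of Marcus and V\'eron \cite{MV}. For the survival probability, they also use the tail of the maximal displacement and an overshoot estimate from \cite{HJRS}, as well as the stability of solutions under convergence of initial traces. The purpose of this paper is to prove their theorems without these steps.

\subsection{The limiting super-Brownian motion}

We recall the objects that appear in the statements. Let $\varphi(v):=\mathcal C v^\alpha$, where
\[
\mathcal C:=\frac{\beta\kappa\Gamma(2-\alpha)}{\alpha-1}\quad\text{if }\alpha<2,
\qquad
\mathcal C:=\frac\beta2\sum_j j(j-1)p_j\quad\text{if }\alpha=2 .
\]
Let $\phi_r$ be the centered normal density of variance $r$, and set $P^{(\infty)}_rf:=\phi_r*f$. We write $\mu(f)=\int f\dd\mu$. The super-Brownian motion $X$ with branching mechanism $\varphi$ has the log-Laplace semigroup
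\[
V^{(\infty)}_rf(y):=-\log\E_{\delta_y}\big(e^{-X_r(f)}\big),
\]
defined for bounded Borel $f\ge0$. It is the unique bounded non-negative solution of
\begin{equation}\label{eq:sbm}
V^{(\infty)}_rf=P^{(\infty)}_rf-\int_0^rP^{(\infty)}_{r-s}\,\varphi\big(V^{(\infty)}_sf\big)\dd s .
\end{equation}
Almost surely, the finite measure $X_1$ has a continuous density $Y_1$; see \cite{KS} for $\alpha=2$ and \cite[Theorem 1.2]{FMW} for $\alpha<2$.

Let $\N_y$ be the excursion measure of $X$ (\cite{DK}, \cite[Chapter 8]{Li}). We use only the following property. Under $\P_{\delta_y}$, $X_1$ is distributed as the sum of $w_1$ over the atoms $w$ of a Poisson random measure with intensity $\N_y$. The next lemma is a direct consequence, and is checked in Section \ref{S:4}.

\begin{lemma}\label{lem:N}
We have $\N_y(w_1\ne0)=((\alpha-1)\mathcal C)^{-\gamma}$. The measure $w_1$ has $\N_y$-a.e.\ a continuous density, again denoted by $Y_1$. For $\theta\ge0$ and bounded Borel $g\ge0$,
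\[
\N_y\big(1-e^{-\theta Y_1(0)-w_1(g)}\big)=-\log\E_{\delta_y}\big(e^{-\theta Y_1(0)-X_1(g)}\big).
\]
In particular, $\N_y(Y_1(0)>0)=-\log\P_{\delta_y}(Y_1(0)=0)$.
\end{lemma}

\subsection{Main results}

Let $\ell$ be Lebesgue measure. Let ${\rm DRI}^+_c(\R)$ be the class of non-negative, compactly supported Borel functions that are (directly) Riemann integrable. Call a bounded Borel set $A$ \emph{admissible} if $\ell(A)>0$ and $\ell(\partial A)=0$. Then $1_A\in{\rm DRI}^+_c(\R)$. Define the rescaled measure $Z_1^{(t)}$ by
\[
Z^{(t)}_1(g):=t^{-\gamma}\int g(x/\sqrt t)\,Z_t(\mathrm dx).
\]
The three theorems below contain the theorems with the same numbers in \cite{HRS}.

\begin{thrm}\label{thm1}
Let $h\in{\rm DRI}^+_c(\R)$, and let $g\ge0$ be bounded and uniformly continuous. Then, uniformly in $y\in\R$,
\[
\lim_{t\to\infty}t^\gamma\,\E_{\sqrt ty}\Big(1-e^{-t^{-\nu}Z_t(h)-Z^{(t)}_1(g)}\Big)
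=-\log\E_{\delta_y}\big(e^{-\ell(h)Y_1(0)-X_1(g)}\big).
\]
\end{thrm}

\begin{remark}
In \cite{HRS}, $g$ is Lipschitz, $y$ is fixed, and $\xi_1$ has a moment of order greater than $2$.
\end{remark}

\begin{thrm}\label{thm2}
Assume {\bf(M)}. For every admissible $A$ and every $y\in\R$,
\[
\lim_{t\to\infty}t^\gamma\,\P_{\sqrt ty}(Z_t(A)>0)=-\log\P_{\delta_y}(Y_1(0)=0).
\]
\end{thrm}

\begin{remark}
The assumption in \cite{HRS} is a moment of order greater than $2\alpha/(\alpha-1)=2\nu+3$, which implies {\bf(M)}. For $\alpha>5/3$, {\bf(M)} follows from {\bf(H2)}. For $\alpha<5/3$, the threshold $2\nu$ cannot be lowered; see Remark \ref{rem:sharp}.
\end{remark}

\begin{thrm}\label{thm3}
Assume {\bf(M)}. Let $A$ be admissible and $y\in\R$. Under $\P_{\sqrt ty}(\,\cdot\mid Z_t(A)>0)$, as $t\to\infty$:
\begin{itemize}
\item[(i)] $t^{-\nu}Z_t$ converges in distribution to $Y_1(0)\ell$ in the vague topology;
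\item[(ii)] $Z_1^{(t)}$ converges in distribution to $w_1$ in the weak topology.
\end{itemize}
Both limits are taken under $\N_y(\,\cdot\mid Y_1(0)>0)$.
\end{thrm}

The proof has two parts. For Theorem \ref{thm1}, we observe that the evolution equation is almost linear up to time $\eps t$. By that time the local limit theorem has made the singular initial datum uniformly close to a Lipschitz function. For Lipschitz data, convergence follows from Gronwall's inequality.

For the other two theorems, we show directly that $Z_t(A)$ is rarely positive and much smaller than $t^\nu$ (Proposition \ref{prop:key}). The generating function of $Z_t(A)$ and its derivative both have Feynman--Kac representations, and the derivative has the larger killing rate. H\"older's inequality turns the extra killing into a power saving, which can be integrated.

The idea of differentiating in the parameter and applying the Feynman--Kac formula to a reversed path comes from Mueller, Mytnik and Perkins \cite{MMP}. They used it, with exact scaling and the spectrum of a killed Ornstein--Uhlenbeck process, to find the left tail of the super-Brownian density when $\alpha=2$. Here Lemma \ref{lem:occ} and H\"older's inequality replace scaling and spectral theory, so that the argument applies to the particle system itself. Related representations for branching random walks appear in \cite{LS,BCL}. The rescaling in Section \ref{ss:evol} and the passage to conditional laws follow \cite{HRS}.

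Section \ref{S:2} collects estimates for the motion and the evolution equation, and Section \ref{S:3} proves the theorems. Besides the facts recalled above, we rely only on Stone's theorem and textbook results, and we use no result of \cite{HRS}.

We write $\|\cdot\|$ for the supremum norm. Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the model and on $q,g,h,A$, but on nothing else.

\section{Preliminaries}\label{S:2}

\subsection{Estimates for the motion}

For $1\le t<\infty$, let
\[
P^{(t)}_rf(y):=\bE_0\big(f(y+\xi_{tr}/\sqrt t)\big),\qquad P_r:=P_r^{(1)}.
\]
For $t\in[1,\infty]$, let $(\xi^{(t)},\bP_y)$ be the L\'evy process with semigroup $P^{(t)}$ started at $y$.

\begin{lemma}\label{lem:clt}
(i) As $t\to\infty$, $\|P_r^{(t)}f-P_r^{(\infty)}f\|\to0$ uniformly over $r\in[0,1]$ and bounded $1$-Lipschitz functions $f$.

(ii) If $h\in{\rm DRI}^+_c(\R)$, then $\|\sqrt s\,P_sh-\ell(h)\phi_1(\cdot/\sqrt s)\|\to0$ as $s\to\infty$. Moreover, $\|P_sh\|\lesssim s^{-1/2}$ for all $s>0$.
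\end{lemma}

\begin{proof}
(i) Let $\omega(s)\le2$ be the Wasserstein $1$-distance between the law of $\xi_s/\sqrt s$ under $\bP_0$ and the standard normal law. The central limit theorem and the boundedness of second moments give $\omega(s)\to0$. The norm in question is at most $\sqrt r\,\omega(tr)\le 2t^{-1/4}+\sup_{s\ge\sqrt t}\omega(s)$.

(ii) Stone's local limit theorem \cite{Stone} states that, under {\bf(H2)} and {\bf(H3)}, the convergence holds along integers $s$ when $h$ is the indicator of a bounded interval. It extends to ${\rm DRI}^+_c(\R)$ by squeezing $h$ between step functions. For real $s$, put $n=\lfloor s\rfloor$ and write $P_sh=P_{s-n}P_nh$. Since $\phi_1$ is $1$-Lipschitz, applying $P_{s-n}$ changes $\phi_1(\cdot/\sqrt n)$ by at most $n^{-1/2}$. Also $\|\phi_1(\cdot/\sqrt n)-\phi_1(\cdot/\sqrt s)\|\to0$. This proves the convergence. The last bound follows from it for large $s$, and from the boundedness of $h$ for the remaining $s$.
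\end{proof}

The next lemma is the only place where {\bf(M)} enters.

\begin{lemma}\label{lem:occ}
Assume {\bf(M)}. There are constants $a>\nu$ and $b,R>0$ such that
\[
\bE_0\Big(\exp\Big\{-b\int_s^T1_{\{|\xi_r|\le R\sqrt r\}}\frac{\mathrm dr}r\Big\}\Big)\lesssim\Big(\frac sT\Big)^a,
\qquad 1\le s\le T .
\]
\end{lemma}

\begin{proof}
Since $\xi$ is centered, its generator is
\[
Lf(x)=\frac{\sigma^2}2f''(x)+\int\big(f(x+z)-f(x)-zf'(x)\big)\,\Pi(\mathrm dz).
\]
Hypothesis {\bf(M)} gives $\int z^2(1+z^2)^{q/2-1}\Pi(\mathrm dz)<\infty$ \cite[Theorem 25.3]{Sato}. Let $\rho(r,x):=(r+x^2)^{q/2}$ for $r\ge1$. We have $|\partial_x^2\rho|\lesssim(r+x^2)^{q/2-1}$, and $r+(x+z')^2\le2(r+x^2)(1+z^2)$ whenever $|z'|\le|z|$. By Taylor's formula there is therefore a constant $b>0$ such that, for every $R>0$,
\[
\frac{(\partial_r+L)\rho}{\rho}\le\frac b{r+x^2}\le\frac br\Big(1_{\{|x|\le R\sqrt r\}}+\frac1{R^2}\Big).
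\]
By It\^o's formula, the process
\[
\rho(T,\xi_T)\Big(\frac sT\Big)^{b/R^2}\exp\Big\{-b\int_s^T1_{\{|\xi_r|\le R\sqrt r\}}\frac{\mathrm dr}r\Big\},\qquad T\ge s,
\]
is a non-negative local supermartingale. Its mean is thus at most $\bE_0(\rho(s,\xi_s))$, which is $\lesssim s^{q/2}$ by the Marcinkiewicz--Zygmund inequality. Since $\rho(T,\cdot)\ge T^{q/2}$, the estimate holds with $a=q/2-b/R^2$. This exceeds $\nu$ when $R$ is large.
\end{proof}

\subsection{The evolution equation}\label{ss:evol}

For $v\in[0,1]$, let $\psi(v):=\beta\big(\sum_jp_j(1-v)^j-(1-v)\big)$. This is a $C^1$ function on $[0,1]$. With $\bar p_j:=\sum_{i>j}p_i$, summation by parts and criticality give
\[
\psi(v)=vK(v),\qquad K(v):=\beta\sum_{j\ge1}\bar p_j\big(1-(1-v)^j\big).
\]
In particular, $K$ and $\psi$ are increasing. Set $\psi^{(t)}(v):=t^{\gamma+1}\psi(t^{-\gamma}v)$ for $v\in[0,t^\gamma]$, and $\psi^{(\infty)}:=\varphi$.

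\begin{lemma}\label{lem:psi}
For $v\in(0,1]$,
\begin{equation}\label{eq:K}
K(v)\asymp v^{\alpha-1},\qquad \psi'(v)-K(v)\asymp v^{\alpha-1}.
\end{equation}
Moreover, $\psi^{(t)}(v)\lesssim v^\alpha$, and $\psi^{(t)}\to\varphi$ locally uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
The function $K'(v)=\beta\sum_{j\ge1}j\bar p_j(1-v)^{j-1}$ is continuous on $(0,1]$ and is at least $\beta\bar p_1>0$. As $v\downarrow0$, we have $K'(v)\sim(\alpha-1)\mathcal Cv^{\alpha-2}$. For $\alpha=2$ this is monotone convergence. For $\alpha<2$ it follows from $j\bar p_j\sim\kappa j^{1-\alpha}$ and $\sum_{j\ge1}j^{1-\alpha}(1-v)^{j-1}\sim\Gamma(2-\alpha)v^{\alpha-2}$. Integration gives $K(v)\sim\mathcal Cv^{\alpha-1}$. All the claims follow, because $\psi'(v)-K(v)=vK'(v)$ and $\gamma+1=\alpha\gamma$.
\end{proof}

For $1\le t<\infty$ and Borel $f:\R\to[0,t^\gamma]$, define
\[
V_r^{(t)}f(y):=t^\gamma\,\E_{\sqrt ty}\Big(1-\prod_{x\in Z_{tr}}\big(1-t^{-\gamma}f(x/\sqrt t)\big)\Big),\qquad V_r:=V_r^{(1)},
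\]
where the product runs over the particles. By the branching property, $V^{(t)}$ is a semigroup. It satisfies
\begin{equation}\label{eq:evol}
V^{(t)}_rf=P^{(t)}_rf-\int_0^rP^{(t)}_{r-s}\,\psi^{(t)}\big(V^{(t)}_sf\big)\dd s .
\end{equation}
For $t=1$ this is the classical equation obtained from the first branching time \cite[Chapter 4]{Li}. Other finite $t$ follow by a change of variables, and for $t=\infty$ it is \eqref{eq:sbm}.

It follows that $0\le V_r^{(t)}f\le P_r^{(t)}f$. Also, $m(r):=V_r1=\P_x(Z_r(\R)>0)$ solves $-m'=\psi(m)\gtrsim m^\alpha$. Hence
\begin{equation}\label{eq:kolm}
\P_x(Z_r(\R)>0)\lesssim r^{-\gamma},\qquad r>0 .
\end{equation}

We use the Feynman--Kac formula in the following form. If $f(y)$ and $k(s,y)$ are bounded Borel functions and $k\ge0$, then the equation
\[
u(r,\cdot)=P^{(t)}_rf-\int_0^rP^{(t)}_{r-s}\big(k(s,\cdot)u(s,\cdot)\big)\dd s
\]
has exactly one bounded solution, namely
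\begin{equation}\label{eq:FK}
u(r,y)=\bE_y\Big(f(\xi_r^{(t)})\exp\Big\{-\int_0^rk(s,\xi^{(t)}_{r-s})\dd s\Big\}\Big).
\end{equation}

\begin{lemma}\label{lem:V}
Let $t\in[1,\infty]$, and let $f,\tilde f$ be bounded Borel functions with values in $[0,t^\gamma]$.

(i) $V_r^{(t)}$ preserves order, and $|V_r^{(t)}f-V_r^{(t)}\tilde f|\le P_r^{(t)}|f-\tilde f|$.

(ii) If $\|P_s^{(t)}f\|\le Ms^{-1/2}$ for $0<s\le r$, then
\[
V_r^{(t)}f\ge\exp\{-C(Mr^\nu)^{\alpha-1}\}\,P_r^{(t)}f,
\]
where $C$ depends only on $\psi$.
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:FK} to $V_r^{(t)}f-V_r^{(t)}\tilde f$. Here $k$ is the difference quotient of $\psi^{(t)}$ between $V_s^{(t)}f$ and $V_s^{(t)}\tilde f$, with $0/0:=0$. It is bounded and non-negative.

(ii) Apply \eqref{eq:FK} to $V_r^{(t)}f$, with $k=\psi^{(t)}(V_s^{(t)}f)/V_s^{(t)}f\lesssim(Ms^{-1/2})^{\alpha-1}$. The integral of this bound over $(0,r]$ is $\frac2{3-\alpha}(Mr^\nu)^{\alpha-1}$.
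\end{proof}

The last lemma is a form of Watanabe's approximation theorem \cite{Watanabe}, with the usual proof.

\begin{lemma}\label{lem:reg}
If $f\ge0$ is bounded and Lipschitz, then $\sup_{r\le1}\|V_r^{(t)}f-V_r^{(\infty)}f\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $u_t(r):=V_r^{(t)}f$, which takes values in $[0,\|f\|]$. By Lemma \ref{lem:V}(i) and translation invariance, the functions $u_\infty(s)$ have a common Lipschitz constant. Hence so do the functions $\varphi(u_\infty(s))$. By \eqref{eq:evol},
\begin{align*}
u_t(r)-u_\infty(r)={}&\big(P_r^{(t)}-P_r^{(\infty)}\big)f-\int_0^r\big(P_{r-s}^{(t)}-P_{r-s}^{(\infty)}\big)\varphi(u_\infty(s))\dd s\\
&-\int_0^rP^{(t)}_{r-s}\big[\psi^{(t)}(u_t(s))-\varphi(u_\infty(s))\big]\dd s .
\end{align*}
Lemmas \ref{lem:clt}(i) and \ref{lem:psi} now give, uniformly in $r\le1$,
\[
\|u_t(r)-u_\infty(r)\|\le o(1)+\varphi'(\|f\|)\int_0^r\|u_t(s)-u_\infty(s)\|\dd s .
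\]
Gronwall's inequality finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{S:3}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $t\in[1,\infty]$ and $\eps\in(0,1)$. If $\|P_s^{(t)}f\|\le Ms^{-1/2}$ for $0<s\le1$, then the two parts of Lemma \ref{lem:V} give
\begin{equation}\label{eq:lin}
\begin{split}
\big\|V_1^{(t)}f-V^{(t)}_{1-\eps}P^{(t)}_\eps f\big\|
&\le\big\|P^{(t)}_{1-\eps}\big(P_\eps^{(t)}f-V_\eps^{(t)}f\big)\big\|\\
&\lesssim(M\eps^\nu)^{\alpha-1}\|P_1^{(t)}f\|\le M^\alpha\sqrt\eps .
\end{split}
\end{equation}
We apply this first to the particle system and then to $X$. For $s>0$, let
\[
G_s:=\ell(h)\phi_s+P_s^{(\infty)}g,
\]
which is bounded and Lipschitz.

The expression under the limit in the theorem is $V_1^{(t)}f_t(y)$, where
\[
f_t:=t^\gamma\big(1-e^{-t^{-\gamma}F_t}\big),\qquad F_t(y):=\sqrt t\,h(\sqrt ty)+g(y).
\]
Since $t^{-\gamma}\|F_t\|\lesssim t^{-1/2}$, we have $(1-O(t^{-1/2}))F_t\le f_t\le F_t$. By Lemma \ref{lem:clt} and uniform approximation of $g$ by Lipschitz functions,
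\[
\|P_s^{(t)}f_t\|\lesssim s^{-1/2}\quad(0<s\le1),\qquad\lim_{t\to\infty}\|P^{(t)}_\eps f_t-G_\eps\|=0 .
\]
Thus \eqref{eq:lin} and Lemmas \ref{lem:V}(i) and \ref{lem:reg} yield
\begin{equation}\label{eq:first}
\limsup_{t\to\infty}\big\|V_1^{(t)}f_t-V_{1-\eps}^{(\infty)}G_\eps\big\|\lesssim\sqrt\eps .
\end{equation}

Next, \eqref{eq:lin} with $t=\infty$, $f=G_s$ and $M=\ell(h)+\|g\|$ gives
\[
\big\|V_1^{(\infty)}G_s-V^{(\infty)}_{1-\eps}G_{\eps+s}\big\|\lesssim\sqrt\eps .
\]
Let $s\downarrow0$. Then $G_{\eps+s}\to G_\eps$ uniformly. Since $Y_1$ is continuous and integrable, $X_1(G_s)\to\ell(h)Y_1(0)+X_1(g)$ almost surely. So $V_1^{(\infty)}G_s(y)$ tends to the right-hand side of the theorem, which we call $U(y)$, and
\[
\big\|U-V^{(\infty)}_{1-\eps}G_\eps\big\|\lesssim\sqrt\eps .
\]
Combine this with \eqref{eq:first} and let $\eps\downarrow0$.
\end{proof}

The remaining theorems follow from Theorem \ref{thm1} and the next estimate.

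\begin{prop}\label{prop:key}
Assume {\bf(M)}, and let $A$ be admissible. There is $\delta>0$ such that, for all $t>0$, $x\in\R$ and $\lambda\in(0,1)$,
\[
\E_x\big((1-\lambda)^{Z_t(A)};\,Z_t(A)>0\big)\lesssim t^{-\gamma}(\lambda t^\nu)^{-\delta}.
\]
\end{prop}

\begin{proof}
Let
\[
v_\lambda(t,x):=\E_x\big(1-(1-\lambda)^{Z_t(A)}\big)=V_t(\lambda1_A)(x).
\]
The quantity to be bounded is $\int_\lambda^1\partial_\mu v_\mu(t,x)\dd\mu$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\lambda\,\partial_\lambda v_\lambda(t,x)\lesssim t^{-\gamma}(\lambda t^\nu)^{-\delta}.
\end{equation}
Let $a,b,R$ be as in Lemma \ref{lem:occ}.

\smallskip
\noindent\textbf{Step 1: two Feynman--Kac formulas.}
We have $0\le\partial_\lambda v_\lambda\le\E_x(Z_t(\R))=1$ and $\psi\in C^1[0,1]$. So \eqref{eq:evol} may be differentiated in $\lambda$, which gives
\[
\partial_\lambda v_\lambda(t,\cdot)=P_t1_A-\int_0^tP_{t-r}\big(\psi'(v_\lambda(r,\cdot))\,\partial_\lambda v_\lambda(r,\cdot)\big)\dd r .
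\]
Applying \eqref{eq:FK} to both equations, we obtain
\begin{equation}\label{eq:two}
v_\lambda(t,x)=\lambda\bE_x\big(e^{-I};\,\xi_t\in A\big),\qquad
\lambda\,\partial_\lambda v_\lambda(t,x)=\lambda\bE_x\big(e^{-I-D};\,\xi_t\in A\big),
\end{equation}
where
\[
I:=\int_0^tK\big(v_\lambda(r,\xi_{t-r})\big)\dd r,\qquad
D:=\int_0^t(\psi'-K)\big(v_\lambda(r,\xi_{t-r})\big)\dd r\ge0 .
\]

\smallskip
\noindent\textbf{Step 2: the extra killing $D$.}
Let $\lambda\ge r^{-\nu}$. Monotonicity and Lemma \ref{lem:V}(ii), applied to $f=r^{-\nu}1_A$ with $M\asymp r^{-\nu}$, give
\[
v_\lambda(r,\cdot)\ge V_r(r^{-\nu}1_A)\gtrsim r^{-\nu}P_r1_A .
\]
By Lemma \ref{lem:clt}(ii), we can fix $r_0\ge1$ such that $P_r1_A(z)\gtrsim r^{-1/2}$ whenever $r\ge r_0$ and $|z|\le2R\sqrt r$. We also take $r_0$ so large that $A\subset[-R\sqrt{r_0},R\sqrt{r_0}]$. With $s:=r_0\lambda^{-1/\nu}$, it follows that
\begin{equation}\label{eq:low}
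v_\lambda(r,z)\gtrsim r^{-\gamma}\qquad\text{for }r\ge s,\ |z|\le2R\sqrt r .
\end{equation}

If $t\le2s$, then $\lambda t^\nu\lesssim1$. In this case \eqref{eq:goal} holds for any fixed $\delta>0$, because $\lambda\partial_\lambda v_\lambda\le v_\lambda\lesssim t^{-\gamma}$ by \eqref{eq:two} and \eqref{eq:kolm}. Assume from now on that $t>2s$. The reversed process $\hat\xi_r:=\xi_t-\xi_{(t-r)-}$, $0\le r<t$, has the law of $(\xi_r)_{0\le r<t}$ under $\bP_0$. Put
\[
J:=\int_s^{t/2}1_{\{|\hat\xi_r|\le R\sqrt r\}}\frac{\mathrm dr}r .
\]
If $\xi_t\in A$, $r\ge s$ and $|\hat\xi_r|\le R\sqrt r$, then $|\xi_{(t-r)-}|\le2R\sqrt r$. The jump times are countable and do not affect the integrals. Hence \eqref{eq:K} and \eqref{eq:low} give $D\gtrsim J$ on $\{\xi_t\in A\}$. We may thus fix $\eta\in(0,1)$, independent of $t,x,\lambda$, such that
\begin{equation}\label{eq:DJ}
D\ge\eta bJ\qquad\text{on }\{\xi_t\in A\}.
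\end{equation}

\smallskip
\noindent\textbf{Step 3: H\"older's inequality.}
The pair $(J,\xi_t-\xi_{t/2})$ is independent of $\xi_{t/2}$. Conditioning on this pair and using Lemmas \ref{lem:clt}(ii) and \ref{lem:occ}, we get
\[
\lambda\bE_x\big(e^{-bJ};\,\xi_t\in A\big)\le\lambda\|P_{t/2}1_A\|\,\bE_x\big(e^{-bJ}\big)
\lesssim\lambda t^{-1/2}\Big(\frac st\Big)^a\asymp t^{-\gamma}(\lambda t^\nu)^{1-a/\nu}.
\]
By \eqref{eq:two}, \eqref{eq:DJ} and $I\ge0$, followed by H\"older's inequality and \eqref{eq:kolm},
\begin{align*}
\lambda\,\partial_\lambda v_\lambda(t,x)
&\le\lambda\bE_x\big((e^{-I})^{1-\eta}(e^{-bJ})^\eta;\,\xi_t\in A\big)\\
&\le v_\lambda(t,x)^{1-\eta}\Big(\lambda\bE_x\big(e^{-bJ};\,\xi_t\in A\big)\Big)^\eta
\lesssim t^{-\gamma}(\lambda t^\nu)^{-\eta(a/\nu-1)}.
\end{align*}
This is \eqref{eq:goal} with $\delta=\eta(a/\nu-1)>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm2} and \ref{thm3}]
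Take $h,g$ as in Theorem \ref{thm1}, and set
\[
H_t:=t^{-\nu}Z_t(h)+Z_1^{(t)}(g),\qquad H:=\ell(h)Y_1(0)+w_1(g).
\]
Let $\theta>0$. Apply Theorem \ref{thm1} to $(h+\theta1_A,g)$ and to $(h,g)$, and subtract. By Lemma \ref{lem:N},
\[
\lim_{t\to\infty}t^\gamma\,\E_{\sqrt ty}\Big(e^{-H_t}\big(1-e^{-\theta t^{-\nu}Z_t(A)}\big)\Big)
=\N_y\Big(e^{-H}\big(1-e^{-\theta\ell(A)Y_1(0)}\big)\Big).
\]
Now replace $1-e^{-\theta t^{-\nu}Z_t(A)}$ by $1_{\{Z_t(A)>0\}}$ on the left. By Proposition \ref{prop:key} with $\lambda=1-e^{-\theta t^{-\nu}}$, the upper limit of the resulting error is $\lesssim\theta^{-\delta}$. Letting $\theta\to\infty$, we conclude that
\begin{equation}\label{eq:joint}
\lim_{t\to\infty}t^\gamma\,\E_{\sqrt ty}\big(e^{-H_t};\,Z_t(A)>0\big)=\N_y\big(e^{-H};\,Y_1(0)>0\big).
\end{equation}
The case $h=g=0$ is Theorem \ref{thm2}.

Lemma \ref{lem:V}(ii) gives $V_1^{(\infty)}\phi_s\gtrsim\phi_{1+s}$. Letting $s\downarrow0$, we get $\N_y(1-e^{-Y_1(0)})\gtrsim\phi_1(y)$. Hence $0<\N_y(Y_1(0)>0)<\infty$, and we may divide \eqref{eq:joint} by its special case $h=g=0$:
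\[
\lim_{t\to\infty}\E_{\sqrt ty}\big(e^{-H_t}\mid Z_t(A)>0\big)=\N_y\big(e^{-H}\mid Y_1(0)>0\big).
\]
Random measures on $\R$ converge in distribution for the vague topology if their Laplace functionals converge on non-negative continuous functions of compact support. Finite random measures converge for the weak topology if, in addition, their total masses converge in distribution. See \cite[Chapter 4]{Kallenberg} for both criteria. Taking $g=0$ thus proves Theorem \ref{thm3}(i). Taking $h=0$, with $g$ compactly supported or constant, proves (ii).
\end{proof}

\begin{remark}\label{rem:sharp}
This remark is not used in the proofs. Let $\alpha<5/3$ and $2<p<2\nu$. Let $\xi$ be the compound Poisson process with L\'evy measure $c(1+|z|)^{-1-p}\dd z$, with $c$ fixed by {\bf(H2)}. It satisfies {\bf(H3)} and has all moments of order less than $p$. We show that the conclusion of Theorem \ref{thm2} fails for it.

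Considering one jump and no branching before time $1$, we get $\P_x(Z_1(A)>0)\gtrsim(1+|x|)^{-1-p}$. Since $1+p<2\gamma$, the functions $f_t(y):=t^\gamma\P_{\sqrt ty}(Z_1(A)>0)$ tend to $\infty$ locally uniformly. Let $f\ge0$ be Lipschitz with compact support. By Lemmas \ref{lem:V}(i) and \ref{lem:reg} and the continuity of $r\mapsto V^{(\infty)}_rf$,
\[
\liminf_{t\to\infty}t^\gamma\P_{\sqrt ty}(Z_t(A)>0)=\liminf_{t\to\infty}V^{(t)}_{1-1/t}f_t(y)\ge V_1^{(\infty)}f(y).
\]
As $f\uparrow\infty$, the right-hand side increases to $\N_y(w_1\ne0)$, which is positive and independent of $y$.

On the other hand, apply Theorem \ref{thm2} and Proposition \ref{prop:key} with Brownian motion in place of $\xi$. Taking $\lambda=\theta t^{-\nu}$ and using $v_\lambda\le\lambda P_t1_A$, we get $\N_y(Y_1(0)>0)\lesssim\theta\phi_1(y)+\theta^{-\delta}$ for all $\theta>0$. So the limit asserted in Theorem \ref{thm2} tends to $0$ as $|y|\to\infty$, and the assertion fails for large $|y|$. Hughes \cite{Hughes} found a similar dichotomy for superprocesses with stable motion.
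\end{remark}

\section{Proof of Lemma \ref{lem:N}}\label{S:4}

For a constant $\theta>0$, the exponential formula for Poisson measures and \eqref{eq:sbm} give
\[
\N_y\big(1-e^{-\theta w_1(\R)}\big)=V_1^{(\infty)}\theta=\big(\theta^{1-\alpha}+(\alpha-1)\mathcal C\big)^{-\gamma}.
\]
Letting $\theta\to\infty$ gives the value of $\N_y(w_1\ne0)$. Thus $X_1$ is distributed as the sum of a Poisson number of independent measures with law $\N_y(w_1\in\cdot\mid w_1\ne0)$. This number equals one with positive probability, and $X_1$ almost surely has a continuous density. Hence $w_1$ has a continuous density $\N_y$-a.e. Continuous densities add over a finite sum, so the identity in the lemma is again the exponential formula. The last assertion follows by taking $g=0$ and $\theta\to\infty$. \qed

\small
\begin{thebibliography}{99}

\bibitem{BCL} Bai, T., Chen, X. and Lin, S.: Critical branching random walks on $\mathbb Z^2$: local survival probabilities and Yaglom limit theorems. arXiv:2609.15538.

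\bibitem{BPT} Brezis, H., Peletier, L. A. and Terman, D.: A very singular solution of the heat equation with absorption. \emph{Arch. Rational Mech. Anal.} \textbf{95} (1986) 185--209.

\bibitem{CQW} Cort\'azar, C., Quir\'os, F. and Wolanski, N.: Large-time behavior in a nonlocal heat equation with absorption. The absorption dominated case with fast decaying initial data. arXiv:2512.03265.

\bibitem{DK} Dynkin, E. B. and Kuznetsov, S. E.: $\mathbb N$-measures for branching exit Markov systems and their applications to differential equations. \emph{Probab. Theory Relat. Fields} \textbf{130} (2004) 135--150.

\bibitem{FMW} Fleischmann, K., Mytnik, L. and Wachtel, V.: Optimal local H\"older index for density states of superprocesses with $(1+\beta)$-branching mechanism. \emph{Ann. Probab.} \textbf{38} (2010) 1180--1220.

\bibitem{HJRS} Hou, H., Jiang, Y., Ren, Y.-X. and Song, R.: Tail probability of maximal displacement in critical branching L\'evy process with stable branching. \emph{Bernoulli} \textbf{31} (2025) 630--648.

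\bibitem{HRS} Hou, H., Ren, Y.-X. and Song, R.: Local properties for $1$-dimensional critical branching L\'evy process. arXiv:2410.10066.

\bibitem{Hughes} Hughes, T.: The density of the $(\alpha,\beta)$-superprocess and singular solutions to a fractional non-linear PDE. arXiv:2002.09742.

\bibitem{Kallenberg} Kallenberg, O.: \emph{Random Measures, Theory and Applications.} Springer, Cham, 2017.

\bibitem{KP} Kamin, S. and Peletier, L. A.: Singular solutions of the heat equation with absorption. \emph{Proc. Amer. Math. Soc.} \textbf{95} (1985) 205--210.

\bibitem{KS} Konno, N. and Shiga, T.: Stochastic partial differential equations for some measure-valued diffusions. \emph{Probab. Theory Relat. Fields} \textbf{79} (1988) 201--225.

\bibitem{LS} Lalley, S. P. and Shao, Y.: On the maximal displacement of critical branching random walk. \emph{Probab. Theory Relat. Fields} \textbf{162} (2015) 71--96.

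\bibitem{Lee} Lee, T.-Y.: Conditional limit distributions of critical branching Brownian motions. \emph{Ann. Probab.} \textbf{19} (1991) 289--311.

\bibitem{Li} Li, Z.: \emph{Measure-Valued Branching Markov Processes.} 2nd edition, Springer, Berlin, 2022.

\bibitem{MV} Marcus, M. and V\'eron, L.: Initial trace of positive solutions of some nonlinear parabolic equations. \emph{Comm. Partial Differential Equations} \textbf{24} (1999) 1445--1499.

\bibitem{MMP} Mueller, C., Mytnik, L. and Perkins, E.: On the boundary of the support of super-Brownian motion. \emph{Ann. Probab.} \textbf{45} (2017) 3481--3534. Version with appendices: arXiv:1512.08610.

\bibitem{Rapenne} Rapenne, V.: Invariant measures of critical branching random walks in high dimension. \emph{Electron. J. Probab.} \textbf{28} (2023) 1--38.

\bibitem{Sato} Sato, K.: \emph{L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press, Cambridge, 1999.

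\bibitem{Stone} Stone, C.: A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} \textbf{36} (1965) 546--551.

\bibitem{Watanabe} Watanabe, S.: A limit theorem of branching processes and continuous state branching processes. \emph{J. Math. Kyoto Univ.} \textbf{8} (1968) 141--167.

\end{thebibliography}
\end{document}
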